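\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\RR}{\mathbb R}
\newcommand{\Bc}{\mathcal B}
\newcommand{\Ec}{\mathcal E}
\newcommand{\Lc}{\mathcal L}
\newcommand{\Pc}{\mathcal P}
\newcommand{\Qc}{\mathcal Q}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\pk}{pk}
\DeclareMathOperator{\lpk}{lpk}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Corollary}[Theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{Example}[Theorem]{Example}
\numberwithin{equation}{section}

\begin{document}
\title[Reflexive polytopes arising from graphs]
{Reflexive polytopes arising from arbitrary graphs and
$\gamma$-positivity for almost all perfect graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
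\subjclass[2020]{52B20, 05C17, 05A15}
\keywords{reflexive polytope, very ample polytope, perfect graph,
Ehrhart $\delta$-polynomial, $\gamma$-positivity}

\begin{abstract}
Hibi and Tsuchiya attached a lattice polytope $\Omega$ to two graphs and showed
that it has the integer decomposition property exactly when both graphs are
perfect, in which case it is reflexive. We answer their question of when
$\Omega$ is reflexive. We also show that perfectness already follows from the
very ampleness of $\Omega$, and from their formula for its Ehrhart
$\delta$-polynomial. Finally, we prove that this polynomial is
$\gamma$-positive for chordal graphs, unipolar graphs and their complements.
The proof establishes the $\gamma$-positivity conjecture of Ohsugi and Tsuchiya
for almost all unconditional reflexive polytopes.
\end{abstract}

\maketitle

\section*{Background}
Stable set polytopes are a rich source of reflexive polytopes. Three
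constructions, all recalled in Section 1, concern us here.
\begin{itemize}
\item The polytope $\Gamma(\Qc_{G_1},\Qc_{G_2})$ is reflexive if and only if
$G_1$ and $G_2$ are perfect (\cite{OH}).
\item The polytope $\Omega(\Qc_{G_1},\Qc_{G_2})$ has the integer decomposition
property if and only if $G_1$ and $G_2$ are perfect, and it is then reflexive
(\cite{HT}).
\item The polytopes $\Qc_G^{\pm}$ with $G$ perfect are precisely the reflexive
polytopes which are \emph{unconditional}, that is, symmetric in every
coordinate hyperplane (\cite{KOS}).
\end{itemize}
The second construction can also be reflexive for imperfect graphs, and
\cite{HT} asks when this happens.

For perfect graphs, Ohsugi and Tsuchiya \cite{OT} conjectured that the Ehrhart
$\delta$-polynomials of these polytopes are $\gamma$-positive. More precisely,
they conjectured this for all locally anti-blocking reflexive polytopes and
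reduced it to the case of $\Qc_G^\pm$; the case of $\Omega$ would follow by
\cite{HT}. They proved it for comparability graphs (\cite{OTchain}) and for
complements of bipartite graphs (\cite{OTbip}). These two classes make up a
vanishing proportion of all perfect graphs. The companion conjecture for
symmetric edge polytopes was recently disproved by Ferroni \cite{Fer}.

This paper answers the question of \cite{HT}, strengthens both main theorems of
\cite{HT}, and proves the conjecture for almost all perfect graphs.

\section{Graphs and reflexive polytopes}
Let $\Pc\subset\RR^d$ be a lattice polytope of dimension $d$. It is
\emph{reflexive} if the origin is an interior point and the dual polytope is a
lattice polytope. It has the \emph{integer decomposition property} if, for all
$n\ge1$, each lattice point of $n\Pc$ is a sum of $n$ lattice points of $\Pc$.
It is \emph{very ample} if this holds for all sufficiently large $n$. Its
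\emph{Ehrhart $\delta$-polynomial} is
\[
\delta(\Pc,\lambda)=(1-\lambda)^{d+1}\sum_{n\ge0}\#(n\Pc\cap\ZZ^d)\,\lambda^n .
\]
This polynomial is \emph{$\gamma$-positive} if it equals
$\sum_{0\le i\le d/2}\gamma_i\lambda^i(1+\lambda)^{d-2i}$ with all
$\gamma_i\ge0$.

For $x\in\RR^d$ we write $x^+$ and $x^-$ for the positive and negative parts,
so that $x=x^+-x^-$, and we set $|x|=x^++x^-$. For
$A\subset[d]=\{1,\dots,d\}$, let $x(A)=\sum_{i\in A}x_i$ and let $\rho(A)$ be
the indicator vector of $A$.

All graphs are finite and simple, and the empty set counts as a clique and as a
stable set. The subgraph of $G$ induced on $A$ is $G[A]$, and the complement of
$G$ is $\overline G$. A graph is \emph{perfect} if the chromatic number and the
clique number agree for each of its induced subgraphs. The \emph{stable set
polytope} $\Qc_G$ of a graph $G$ on $[d]$ is the convex hull of the vectors
$\rho(W)$ with $W$ stable. For $x\in\RR^d_{\ge0}$ let
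\[
\chi_G^*(x)=\min\{r\ge0: x\in r\Qc_G\}.
\]
If $x$ is integral, this is the fractional chromatic number of the graph
obtained from $G$ by replacing each vertex $i$ with a clique of size $x_i$. Set
$\Qc_G^\pm=\{x\in\RR^d:|x|\in\Qc_G\}$ and, for graphs $G_1,G_2$ on $[d]$,
\begin{align*}
\Gamma=\Gamma(\Qc_{G_1},\Qc_{G_2})
 &=\conv\bigl(\Qc_{G_1}\cup(-\Qc_{G_2})\bigr),\\
\Omega=\Omega(\Qc_{G_1},\Qc_{G_2})
 &=\conv\bigl((\Qc_{G_1}\times\{1\})\cup(-\Qc_{G_2}\times\{-1\})\bigr).
\end{align*}

Call a pair $(K,U)$ of disjoint vertex sets \emph{admissible} if each vertex of
$K$ is adjacent to all other vertices of $K\cup U$, and $U$ contains no stable
set of size three.

\begin{Theorem}\label{main}
Let $G_1$ and $G_2$ be graphs on $[d]$.
\begin{enumerate}
\item[(a)] The following conditions are equivalent:
\begin{itemize}
\item[(i)] $\Omega$ is reflexive;
\item[(ii)] $2\chi^*_{G_j}(x)\in\ZZ$ for $j=1,2$ and all $x\in\ZZ^d_{\ge0}$;
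\item[(iii)] for $j=1,2$, the polytope $\Qc_{G_j}$ is defined by $x\ge0$ and
the inequalities $2x(K)+x(U)\le2$, where $(K,U)$ is admissible in $G_j$;
\item[(iv)] $\delta(\Omega,\lambda)=\delta(\Gamma,\lambda)
+\lambda^{d+1}\delta(\Gamma,\lambda^{-1})$.
\end{itemize}
\item[(b)] The following conditions are equivalent:
\begin{itemize}
\item[(i)] $G_1$ and $G_2$ are perfect;
\item[(ii)] $\Omega$ has the integer decomposition property;
\item[(iii)] $\Omega$ is very ample;
\item[(iv)] $\delta(\Omega,\lambda)=(1+\lambda)\delta(\Gamma,\lambda)$.
\end{itemize}
\end{enumerate}
\end{Theorem}

In part (b), the equivalence of (i) and (ii) and the implication from (i) to
(iv) are \cite[Theorems 1.1(b) and 1.2]{HT}. The new implications are those
from (iii) and from (iv) to (i), and their proofs avoid the strong perfect
graph theorem. The inequalities in part (a) are Cook's clique-neighborhood
inequalities, which he used to describe $\Qc_G$ for graphs of stability number
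two. Theorem \ref{main} is proved in Section 2.

Our second theorem concerns $\gamma$-positivity. A graph is \emph{chordal} if
it has no induced cycle of length at least four. It is \emph{unipolar} if it
has a clique whose deletion leaves a disjoint union of complete graphs. These
graphs and their complements are perfect, and each of the four classes is
closed under taking induced subgraphs.

\begin{Theorem}\label{gamma}
Let $\mathcal C$ be the class of graphs $G$ such that $G$ or $\overline G$ is
chordal or unipolar.
\begin{enumerate}
\item[(a)] If $G\in\mathcal C$, then $\delta(\Qc_G^\pm,\lambda)$ is
$\gamma$-positive.
\item[(b)] If $G_1,G_2\in\mathcal C$ are graphs on $[d]$, then
$\delta(\Gamma,\lambda)$ and $\delta(\Omega,\lambda)$ are $\gamma$-positive.
\end{enumerate}
\end{Theorem}

Pr\"omel and Steger \cite{PS} proved that, among the perfect graphs on $[d]$,
the proportion of those $G$ for which $G$ or $\overline G$ is unipolar tends to
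$1$. Together with the result of \cite{KOS} quoted above, this gives the
following.

\begin{Corollary}\label{almost}
As $d\to\infty$, the proportion of unconditional reflexive polytopes in $\RR^d$
with a $\gamma$-positive $\delta$-polynomial tends to $1$. So does the
proportion of pairs of perfect graphs on $[d]$ for which
$\delta(\Gamma,\lambda)$ and $\delta(\Omega,\lambda)$ are $\gamma$-positive.
\end{Corollary}

For comparison, there are $2^{d^2/4+O(d)}$ comparability graphs (\cite{KR}) and
complements of bipartite graphs on $[d]$. The number of unipolar graphs is at
least $2^{\lfloor d^2/4\rfloor}$ times the number of partitions of a set of
size $\lfloor d/2\rfloor$, and the latter factor grows faster than any
exponential. Theorem \ref{gamma} is proved in Section 3. We do not settle the
conjecture of \cite{OT} for all perfect graphs.

\section{Fractional chromatic numbers}
This section contains the proof of Theorem \ref{main}. The function $\chi_G^*$
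is convex, positively homogeneous and nondecreasing in each coordinate, and it
is at least $1$ on nonzero integer vectors. The value $\chi_G^*(x)$ can be
computed in $G[\supp x]$. By \cite[Theorem 3.1]{Chv},
\begin{equation}\label{chvatal}
\chi^*_G(x)=\max\{x(K):K\text{ is a clique of }G\}
\quad\text{if $G$ is perfect.}
\end{equation}

If a lattice polytope $\Pc\subset\RR^d$ has the origin in its interior, let
$\|x\|_\Pc=\min\{r\ge0:x\in r\Pc\}$. Counting lattice points in $n\Pc$ and, by
Ehrhart reciprocity, in its interior, one gets
\begin{equation}\label{gauge}
\frac{\delta(\Pc,\lambda)}{(1-\lambda)^d}
=\sum_{x\in\ZZ^d}\lambda^{\lceil\|x\|_\Pc\rceil},\qquad
\frac{\lambda^{d+1}\delta(\Pc,\lambda^{-1})}{(1-\lambda)^d}
=\sum_{x\in\ZZ^d}\lambda^{\lfloor\|x\|_\Pc\rfloor+1}.
\end{equation}

Write $a(x)=\chi^*_{G_1}(x^+)$, $b(x)=\chi^*_{G_2}(x^-)$ and $s(x)=a(x)+b(x)$.
The next lemma is a form of the description of Cayley sums of anti-blocking
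polytopes by Chappell, Friedl and Sanyal \cite{CFS}.

\begin{Lemma}\label{norm}
The origin is interior to $\Gamma$ and to $\Omega$, and
\[
\|x\|_\Gamma=s(x),\qquad \|(x,t)\|_\Omega=\max\{2a(x)-t,\ 2b(x)+t\}.
\]
In particular, with $[r]_+=\max\{r,0\}$,
\begin{equation}\label{count}
\#(n\Omega\cap\ZZ^{d+1})
=\sum_{x\in\ZZ^d}\bigl[2n+1-\lceil2a(x)\rceil-\lceil2b(x)\rceil\bigr]_+ .
\end{equation}
\end{Lemma}

\begin{proof}
If $x=u-v$ with $u,v\ge0$, then $x^+\le u$ and $x^-\le v$. Hence, for
$\alpha,\beta\ge0$, one has $x\in\alpha\Qc_{G_1}-\beta\Qc_{G_2}$ if and only if
$a(x)\le\alpha$ and $b(x)\le\beta$. The polytope $r\Gamma$ is the union of
these sets over $\alpha+\beta=r$. The slice of $r\Omega$ at a height
$t\in[-r,r]$ is the set with $\alpha=(r+t)/2$ and $\beta=(r-t)/2$. Thus
$(x,t)\in r\Omega$ if and only if $2a(x)-r\le t\le r-2b(x)$. All assertions
follow.
\end{proof}

\begin{Lemma}\label{least}
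If $G$ is not perfect, then $\chi^*_G$ takes a least noninteger value on
$\ZZ^d_{\ge0}$, and the fractional part of this value is at most $1/2$.
\end{Lemma}

\begin{proof}
Let $G[M]$ be a minimal imperfect induced subgraph, with $m$ vertices,
stability number $\alpha\ge2$ and clique number $\omega$. By Lov\'asz
\cite{Lov}, $m>\alpha\omega$. Each $G[M\setminus\{v\}]$ is $\omega$-colorable,
so $m=\alpha\omega+1$. Averaging these $m$ colorings gives
$\chi_G^*(\rho(M))\le\omega m/(m-1)=m/\alpha$. The reverse inequality holds
because $x(M)\le\alpha$ on $\Qc_G$. Thus $\chi^*_G(\rho(M))=\omega+1/\alpha$.

If $x\in\ZZ^d_{\ge0}$ and $\chi_G^*(x)\notin\ZZ$, then $G[\supp x]$ is
imperfect by \eqref{chvatal}. Hence $x\ge\rho(M)$ for some $M$ as above, and
the least noninteger value is attained at one of the vectors $\rho(M)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
(a) If $\Omega$ is reflexive, then $\|\cdot\|_\Omega$ is a maximum of integral
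linear forms. Its values at $(x,0)$ and $(-x,0)$, for $x\ge0$, are
$2\chi^*_{G_1}(x)$ and $2\chi^*_{G_2}(x)$. So (i) implies (ii).

Assume (ii) and let $G=G_j$. The facets of $\Qc_G$ through the origin are given
by $x_i\ge0$. Let $\langle y,x\rangle\le1$ define another facet. On the cone
over this facet, $\chi_G^*(x)=\langle y,x\rangle$. The cone is
full-dimensional, so it contains a lattice point $x$ together with all
$x+\rho(\{i\})$. Therefore
$y_i=\chi_G^*(x+\rho(\{i\}))-\chi_G^*(x)\in\{0,\frac12,1\}$, and we may write
$y=\rho(K)+\frac12\rho(U)$ with $K\cap U=\emptyset$. Such a vector satisfies
$y(W)\le1$ for all stable sets $W$ exactly when $(K,U)$ is admissible. This
gives (iii).

Assume (iii). Admissibility is preserved when $K$ and $U$ are replaced by
subsets. Hence $2a(x)$ is the maximum of $2x(K)+x(U)$ over the admissible pairs
of $G_1$, for every $x\in\RR^d$, and similarly for $2b(x)$ with $-x$ and $G_2$.
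By Lemma \ref{norm}, $\|\cdot\|_\Omega$ is a maximum of integral linear forms,
which gives (i).

Next, assume (ii) again. The summand of \eqref{count} is then
$[2n+1-2s(x)]_+$, and summation over $n$ yields
\begin{equation}\label{half}
\frac{\delta(\Omega,\lambda)}{(1-\lambda)^d}
=(1+\lambda)\sum_{s(x)\in\ZZ}\lambda^{s(x)}
+2\sum_{s(x)\notin\ZZ}\lambda^{s(x)+1/2}.
\end{equation}
The contribution of each $x\in\ZZ^d$ is
$\lambda^{\lceil s(x)\rceil}+\lambda^{\lfloor s(x)\rfloor+1}$, so (iv) follows
from \eqref{gauge}. Finally, (iv) implies
$\delta(\Omega,\lambda)=\lambda^{d+1}\delta(\Omega,\lambda^{-1})$. For a
$(d+1)$-dimensional lattice polytope with the origin in its interior, this
symmetry is equivalent to reflexivity (\cite{Hibi}).

(b) By \cite{HT}, (i) implies (ii) and (iv), and clearly (ii) implies (iii).
Suppose that (i) fails. We show that (iii) and (iv) fail. Let $r$ be the least
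noninteger value taken on $\ZZ^d_{\ge0}$ by $\chi^*_{G_1}$ or $\chi^*_{G_2}$,
and let $k=\lfloor r\rfloor$. By Lemma \ref{least}, $k<r\le k+\frac12$.
Exchanging the graphs replaces $\Gamma$ and $\Omega$ by their negatives, so we
may assume that $r=\chi^*_{G_1}(u)$ with $u\in\ZZ^d_{\ge0}$.

By Lemma \ref{norm}, $(u,2k+1-n)\in n\Omega$ for all $n\ge k+1$, and the origin
is the only lattice point of $\Omega$ at height $0$. Suppose that $(u,2k+1-n)$
is a sum of $n$ lattice points of $\Omega$, of which $i$ have height $1$ and
$j$ have height $-1$. Then $i-j=2k+1-n$ and $i+j\le n$, so $i\le k$. But $u$ is
bounded above by a sum of $i$ points of $\Qc_{G_1}$, whence $r\le k$. This
contradiction shows that $\Omega$ is not very ample.

By \eqref{gauge}, the coefficient of $\lambda^n$ in
$(1+\lambda)\delta(\Gamma,\lambda)/(1-\lambda)^{d+2}$ is
\begin{equation}\label{bip}
\sum_{x\in\ZZ^d}\bigl[2n+1-2\lceil s(x)\rceil\bigr]_+ .
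\end{equation}
Compare \eqref{count} and \eqref{bip} term by term for $n=k+1$. If $a(x)$ and
$b(x)$ are integers, the terms agree. Otherwise one of these two numbers, say
$c$, is not an integer, and so $c>k$. If the other is nonzero, it is at least
$1$, and both terms vanish. If the other is zero, the terms are
\[
[2k+3-\lceil2c\rceil]_+\ \ge\ [2k+3-2\lceil c\rceil]_+ .
\]
For $x=u$ they are $2$ and $1$. Hence \eqref{count} exceeds \eqref{bip}, and
(iv) fails.
\end{proof}

\section{$\gamma$-positivity of Ehrhart $\delta$-polynomials}
We prove Theorem \ref{gamma} by summing out the coordinates of a lattice point,
one clique or one stable set at a time. Each step produces polynomial weights,
and the task is to keep them inside suitable convex cones.

Let $\Bc_k$ be the set of nonnegative linear combinations of
\[
\frac{\lambda^i(1+\lambda)^{k-2i}}{(1-\lambda)^k},\qquad 0\le i\le k/2 .
\]
Then $\Bc_k\Bc_l\subset\Bc_{k+l}$. For a graph $G$ with vertex set $V$, put
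\[
L_G(n)=\#(n\Qc_G^\pm\cap\ZZ^V),\qquad
Z_G=\sum_{x\in\ZZ^V}\lambda^{\chi^*_G(|x|)},
\]
both being $1$ if $V=\emptyset$. Suppose that $G$ is perfect. By
\eqref{chvatal}, $L_G(n)$ counts the $x\in\ZZ^V$ with $|x|(K)\le n$ for all
cliques $K$, and $Z_G=(1-\lambda)\sum_nL_G(n)\lambda^n$. Thus
$\delta(\Qc_G^\pm,\lambda)$ is $\gamma$-positive if and only if
$Z_G\in\Bc_{\#V}$.

We use the enriched $P$-partitions of Stembridge \cite{Ste} and Petersen
\cite{Pet}. Order $\ZZ$ by $0\prec-1\prec1\prec-2\prec2\prec\cdots$. For a word
$\pi=\pi_1\cdots\pi_k$ of distinct positive integers, let $q_\pi(n)$ be the
number of sequences $f_1\preceq\dots\preceq f_k$ in $\{0,\pm1,\dots,\pm n\}$
such that
\[
f_i=f_{i+1}\ge0\ \Rightarrow\ \pi_i<\pi_{i+1},\qquad
f_i=f_{i+1}<0\ \Rightarrow\ \pi_i>\pi_{i+1}.
\]
Let $p_\pi(n)$ be the number of those with no zero entry. For the empty word
both functions are $1$. Let $\pk\pi$ be the number of $i$ with $1<i<k$ and
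$\pi_{i-1}<\pi_i>\pi_{i+1}$. Define $\lpk\pi$ in the same way, but allowing
$i=1$, with $\pi_0=0$. By \cite[Section 4]{Ste} and \cite[Section 4]{Pet},
\begin{align}
\sum_{n\ge0}p_\pi(n)\lambda^n
&=\frac12\Bigl(\frac{1+\lambda}{1-\lambda}\Bigr)^{k+1}
\Bigl(\frac{4\lambda}{(1+\lambda)^2}\Bigr)^{1+\pk\pi}\qquad(k\ge1),\label{ste}\\
\sum_{n\ge0}q_\pi(n)\lambda^n
&=\frac{(1+\lambda)^k}{(1-\lambda)^{k+1}}
\Bigl(\frac{4\lambda}{(1+\lambda)^2}\Bigr)^{\lpk\pi}.\label{pet}
\end{align}
Let $\Ec_k$ and $\Lc_k$ be the cones of functions on $\ZZ_{\ge0}$ spanned by
the $p_\pi$ and by the $q_\pi$, respectively, with $\pi$ of length $k$. We call
$k$ the \emph{degree} of their elements. Since $\lpk$ takes all the values
$0,\dots,\lfloor k/2\rfloor$, formula \eqref{pet} shows that
\begin{equation}\label{LB}
q\in\Lc_k\iff(1-\lambda)\sum_{n\ge0}q(n)\lambda^n\in\Bc_k .
\end{equation}

\begin{Lemma}\label{cones}
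The following statements hold.
\begin{enumerate}
\item[(a)] $\Ec_k\Ec_l\subset\Ec_{k+l}$ and $\Lc_k\Lc_l\subset\Lc_{k+l}$.
\item[(b)] If $q\in\Lc_k$, then $q(m+n)$ is a finite sum of products
$q'(m)p'(n)$ with $q'\in\Lc_i$ and $p'\in\Ec_{k-i}$, where $0\le i\le k$.
\item[(c)] If $p\in\Ec_k$, then
$\sum_{z\in\ZZ}p(|z|)\lambda^{|z|}\in\Bc_{k+1}$.
\item[(d)] If $p\in\Ec_k$ and $q\in\Lc_l$, then
$n\mapsto\sum_{z=-n}^np(|z|)\,q(n-|z|)$ lies in $\Lc_{k+l+1}$.
\end{enumerate}
\end{Lemma}

\begin{proof}
If $\sigma$ and $\tau$ have no common letter, then $p_\sigma p_\tau=\sum p_\pi$
and $q_\sigma q_\tau=\sum q_\pi$, where $\pi$ runs over the shuffles of
$\sigma$ and $\tau$. Indeed, merge the two sequences, listing equal entries by
increasing letters if they are nonnegative and by decreasing letters otherwise.
This gives (a). Cutting a sequence after its entries of absolute value at most
$m$ gives $q_\pi(m+n)=\sum_{\pi=\sigma\tau}q_\sigma(m)p_\tau(n)$, and hence
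(b). For $k\ge1$ we have $p(0)=0$, and (c) follows from \eqref{ste}. For $k=0$
the series in (c) is a nonnegative multiple of $(1+\lambda)/(1-\lambda)$.
Finally, (d) follows from (c) and \eqref{LB}.
\end{proof}

We first treat chordal graphs, with weights.

\begin{Proposition}\label{chordal}
Let $G$ be a chordal graph on $V$. Choose $p_v\in\Ec_{k_v}$ for each vertex $v$
and $q_K\in\Lc_{l_K}$ for each clique $K$. Then the function
\[
n\longmapsto\sum_{x\in n\Qc_G^\pm\cap\ZZ^V}\ \prod_{v}p_v(|x_v|)
\prod_Kq_K\bigl(n-|x|(K)\bigr)
\]
lies in $\Lc_e$, where $e=\#V+\sum_vk_v+\sum_Kl_K$.
\end{Proposition}

\begin{proof}
We use induction on $\#V$. For $V=\emptyset$ the function is $q_\emptyset$.
Otherwise $G$, being chordal, has a vertex $v$ whose neighborhood $N$ is a
clique. Fix the coordinates other than $x_v$, which form a lattice point of
$n\Qc_{G-v}^\pm$, and set $m=n-|x|(N)\ge0$. Then $x_v$ ranges from $-m$ to $m$.
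Each clique $K$ containing $v$ lies in $N\cup\{v\}$, and so
\[
n-|x|(K)=(m-|x_v|)+\sum_{u\in N\setminus K}|x_u| .
\]
By Lemma \ref{cones}(a) and (b), the product of the factors $q_K$ with $v\in K$
is a sum of terms
\[
q(m-|x_v|)\prod_{u\in N}p'_u(|x_u|)
\]
of the same total degree. Here $q$ lies in a cone $\Lc_i$, each $p'_u$ lies in
a cone $\Ec_j$, and these functions do not depend on $x$ or $n$. Multiply such
a term by $p_v(|x_v|)$ and sum over $x_v$. By Lemma \ref{cones}(d) the result
is $q'(m)\prod_{u\in N}p'_u(|x_u|)$ with $q'\in\Lc_{i+k_v+1}$. Absorb $q'$ into
$q_N$ and $p'_u$ into $p_u$. We obtain a sum of the original form for $G-v$
with the same value of $e$, and induction applies.
\end{proof}

To pass to unipolar graphs we need a duality. Consider a bipartite graph with
parts $C$ and $J$, and let $N(A)$ be the set of neighbors of $A$. For
$C'\subset C$ and $J'\subset J$, put
\[
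D(C',J')=\{x\in\ZZ_{\ge0}^{C'}:x(A)\le\#(N(A)\cap J')
\text{ for all }A\subset C'\},
\]
and define $D(J',C')$ symmetrically. Postnikov \cite[Lemma 11.7 and
Corollary 11.8]{Pos} proved that
\begin{equation}\label{post}
\#D(C',J')=\#D(J',C').
\end{equation}
(These sets correspond to the draconian sequences on the two sides of the graph
induced on $C'\cup J'$, after one adds to each side a vertex joined to the
whole of the enlarged other side.) The next lemma is a case of the duality for
support enumerators of Dai, Hou, Liu, Thawinrak and Wang
\cite[Theorem 1.3]{DHLTW}. We include a derivation from \eqref{post}.

\begin{Lemma}\label{dual}
One has
$\#\{x\in\ZZ^C:|x|\in D(C,J)\}=\#\{y\in\ZZ^J:|y|\in D(J,C)\}$.
\end{Lemma}

\begin{proof}
By M\"obius inversion there is a unique function $g$ with
\[
\#D(C',J')=\sum_{C''\subset C'}\sum_{J''\subset J'}g(C'',J'')
\]
for all $C'$ and $J'$. The number of elements of $D(C,J')$ with support exactly
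$C'$ is $\sum_{J''\subset J'}g(C',J'')$. This number is zero whenever
$\#C'>\#J'$, and hence so is $g(C',J')$. By \eqref{post} the argument applies
with the sides exchanged, so $g(C',J')=0$ unless $\#C'=\#J'$. The two numbers
in the lemma are $\sum2^{\#C'}g(C',J')$ and $\sum2^{\#J'}g(C',J')$, summed over
all pairs $(C',J')$, and they are therefore equal.
\end{proof}

Write $p_{(k)}$ and $q_{(k)}$ for the functions attached to the word
$12\cdots k$. For this word the only restriction on a sequence is that no
negative entry is repeated, so
\[
\sum_{k\ge0}p_{(k)}(n)u^k=\Bigl(\frac{1+u}{1-u}\Bigr)^n,\qquad
\sum_{k\ge0}q_{(k)}(n)u^k=\frac1{1-u}\Bigl(\frac{1+u}{1-u}\Bigr)^n .
\]
Thus $p_{(k)}(n)$ and $q_{(k)}(n)$ count the $y\in\ZZ^n$ with $\sum_i|y_i|=k$
and with $\sum_i|y_i|\le k$, respectively.

\begin{Proposition}\label{side}
Let $C$ and $K$ be disjoint cliques of a graph $G$. For $j\in K$, let $M_j$ be
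the set of vertices of $C$ not adjacent to $j$, and let
\[
\mathcal D=\Bigl\{c\in\ZZ^K_{\ge0}:c(B)\le\#\bigcup_{j\in B}M_j
\text{ for all }B\subset K\Bigr\}.
\]
Fix $z\in\ZZ^K$ and an integer $n$ with $m=n-|z|(K)\ge0$. Then the number of
$x\in\ZZ^C$ such that $(|x|,|z|)$ has sum at most $n$ on every clique of
$G[C\cup K]$ is
\begin{equation}\label{sideformula}
\sum_{c\in\mathcal D}q_{(\#C-c(K))}(m)\prod_{j\in K}p_{(c_j)}(|z_j|).
\end{equation}
\end{Proposition}

\begin{proof}
The largest clique of $G[C\cup K]$ which meets $C$ in $A$ consists of $A$ and
the $j\in K$ with $M_j\cap A=\emptyset$. So the conditions on $x$ are
\[
|x|(A)\le m+\sum_{j\,:\,M_j\cap A\ne\emptyset}|z_j|\qquad(A\subset C).
\]
Form a bipartite graph with parts $C$ and $J=J_0\sqcup\bigsqcup_{j\in K}J_j$.
Here $J_0$ consists of $m$ vertices with neighborhood $C$, and $J_j$ consists
of $|z_j|$ vertices with neighborhood $M_j$. The conditions say that
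$|x|\in D(C,J)$. By Lemma \ref{dual}, we may count the $y\in\ZZ^J$ with
$|y|\in D(J,C)$ instead. Put $c_j=|y|(J_j)$ for $j\in K$. Then $|y|\in D(J,C)$
if and only if $c\in\mathcal D$ and $|y|(J_0)\le\#C-c(K)$. Counting these $y$
for each $c$ gives \eqref{sideformula}.
\end{proof}

The complementary classes need a different argument. For $x\in\ZZ^C$ and
$N\subset C$, let $m_N(x)=\max_{i\in N}|x_i|$, with $m_\emptyset(x)=0$.

\begin{Lemma}\label{cube}
For any subsets $N_1,\dots,N_r$ of a finite set $C$, where $r\ge0$,
\[
\sum_{x\in\ZZ^C}\lambda^{m_C(x)}\prod_{j=1}^r\bigl(m_C(x)-m_{N_j}(x)\bigr)
\in\Bc_{\#C+r}.
\]
\end{Lemma}

\begin{proof}
For nonempty $W\subset C$, let $g_W(x)$ be the number of integers $t\ge1$ with
$\{i:|x_i|\ge t\}=W$. Then $m_C-m_N=\sum_{W\cap N=\emptyset}g_W$. So it
suffices to prove the assertion with the product replaced by a monomial
$g_{W_1}^{e_1}\cdots g_{W_h}^{e_h}$, where the $W_i$ are distinct, $e_i\ge1$
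and $\sum e_i=r$. This monomial vanishes identically unless the sets form a
chain, say $\emptyset=W_0\subsetneq W_1\subsetneq\dots\subsetneq W_h$. Put
$B_i=W_i\setminus W_{i-1}$ and $B_0=C\setminus W_h$, and let $b_i=\#B_i$.

A vector $x$ with all $g_{W_i}(x)>0$ is determined by the following data, which
can be chosen independently:
\begin{itemize}
\item its restriction to $B_0$ and its signs on $W_h$;
\item the positive integers $g_{W_i}(x)$ for $1\le i\le h$;
\item for $1\le i\le h$, the vector $y^{(i)}\in\ZZ_{\ge0}^{B_i}$ with minimum
$0$ obtained from the restriction of $|x|$ to $B_i$ by subtracting its least
entry.
\end{itemize}
Moreover $m_C(x)=m_{B_0}(x)+\sum_{i=1}^h(g_{W_i}(x)+\max y^{(i)})$. Set
$S_e=\sum_{n\ge1}n^e\lambda^n$. The sum of $\lambda^{\max y}$ over the
$y\in\ZZ_{\ge0}^b$ with minimum $0$ is
$(1-\lambda)^2\sum_{n\ge0}(n+1)^b\lambda^n=(1-\lambda)^2S_b/\lambda$. Hence the
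series attached to the monomial is
\[
2^{\#W_h}\Bigl((1-\lambda)\sum_{n\ge0}(2n+1)^{b_0}\lambda^n\Bigr)
\prod_{i=1}^h\Bigl(S_{e_i}\cdot\frac{(1-\lambda)^2}{\lambda}S_{b_i}\Bigr).
\]
Since $q_{(1)}(n)=2n+1$ and $p_{(1)}(n)=2n$, Lemma \ref{cones} and \eqref{LB}
show that the first bracket lies in $\Bc_{b_0}$ and that $S_e\in\Bc_{e+1}$ for
$e\ge1$. As $S_b$ has no constant term, its expansion does not involve the
generator of $\Bc_{b+1}$ with $i=0$. Therefore
$(1-\lambda)^2S_b/\lambda\in\Bc_{b-1}$. The indices add up to
$b_0+\sum_{i=1}^h(e_i+b_i)=\#C+r$.
\end{proof}

\begin{Proposition}\label{cut}
Let $G$ be a perfect graph on $C\sqcup K\sqcup R$, where $C$ and $K$ are stable
and each vertex of $C$ is adjacent to each vertex of $R$. Then
\[
Z_G=\sum_{A\subset K}\Psi_A\,Z_{G[R\cup(K\setminus A)]}
\quad\text{for certain }\Psi_A\in\Bc_{\#C+\#A}.
\]
\end{Proposition}

\begin{proof}
For $j\in K$, let $N_j$ be the set of neighbors of $j$ in $C$. For $y\in\ZZ^R$,
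let $w(y)$ be the largest sum of $|y|$ on a clique in $R$, and let $w_j(y)$ be
the largest sum on a clique in $R$ consisting of neighbors of $j$. A clique of
$G$ has at most one vertex in each of $C$ and $K$. Hence
$(x,z,y)\in\ZZ^C\times\ZZ^K\times\ZZ^R$ lies in $n\Qc_G^\pm$ if and only if
\[
m_C(x)+w(y)\le n,\qquad |z_j|\le n-m_{N_j}(x)-w_j(y)\quad(j\in K).
\]
Write $n=n'+m_C(x)$. The first condition becomes $w(y)\le n'$. When it holds,
the number of choices of $z$ is
\[
\prod_{j\in K}\Bigl(2\bigl(m_C(x)-m_{N_j}(x)\bigr)
+\bigl(2n'-2w_j(y)+1\bigr)\Bigr).
\]
Expand this product, taking the first summand for $j\in A$ and the second for
$j\notin A$. We have
\[
\sum_{y\,:\,w(y)\le n'}\ \prod_{j\in K\setminus A}\bigl(2n'-2w_j(y)+1\bigr)
=L_{G[R\cup(K\setminus A)]}(n').
\]
Multiplying by $(1-\lambda)\lambda^{n'+m_C(x)}$ and summing over $x$ and $n'$,
we obtain the formula with
\[
\Psi_A=2^{\#A}\sum_{x\in\ZZ^C}\lambda^{m_C(x)}
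\prod_{j\in A}\bigl(m_C(x)-m_{N_j}(x)\bigr).
\]
Lemma \ref{cube} completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{gamma}]
(a) Let $G$ have $d\ge1$ vertices. We must show that $Z_G\in\Bc_d$, or
equivalently that $L_G\in\Lc_d$. If $G$ is chordal, this is Proposition
\ref{chordal} with all weights equal to $1$.

Let $G$ be unipolar, and let $K$ be a clique such that the components
$C_1,\dots,C_r$ of $G-K$ are complete. Every clique of $G$ lies in $K$ or in
some $K\cup C_i$. Once the coordinates $z\in\ZZ^K$ with $|z|(K)\le n$ are
fixed, the coordinates in different $C_i$ can therefore be chosen
independently. So $L_G(n)$ is the sum over such $z$ of the product of the
expressions \eqref{sideformula} for $C_1,\dots,C_r$. Their index sets
$\mathcal D$ do not depend on $z$ or $n$, and each term of the $i$th expression
has total degree $\#C_i$. Expand the product and use Lemma \ref{cones}(a).
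Proposition \ref{chordal}, applied to the complete graph on $K$, then gives
$L_G\in\Lc_d$.

Let $\overline G$ be chordal or unipolar. Then $\overline G$ has disjoint
cliques $C\ne\emptyset$ and $K$ such that all its edges leaving $C$ end in $K$.
In the chordal case, let $C$ consist of a vertex whose neighborhood $K$ is a
clique. In the unipolar case, take $K$ as in the definition and let $C$ be a
component of $\overline G-K$; if there is none, take $C=[d]$ and $K=\emptyset$
instead. Proposition \ref{cut} applies, and the graphs on its right-hand side
are proper induced subgraphs of $G$. By induction on $d$ we get $Z_G\in\Bc_d$.

(b) For arbitrary graphs $G_1$ and $G_2$ on $[d]$,
\begin{equation}\label{average}
\sum_{x\in\ZZ^d}\lambda^{s(x)}
=2^{-d}\sum_{J\subset[d]}Z_{G_1[J]}\,Z_{G_2[[d]\setminus J]} .
\end{equation}
This is the averaging argument of \cite{OT}. Indeed, send a pair $(J,y)$ with
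$y\in\ZZ^d$ to the vector $x$ which equals $|y|$ on $J$ and $-|y|$ elsewhere.
The pair contributes $\lambda^{s(x)}$ to the sum on the right, and each $x$ has
exactly $2^d$ preimages. If $G_1,G_2\in\mathcal C$, then the right-hand side of
\eqref{average} lies in $\Bc_d$ by (a), and the left-hand side is
$\delta(\Gamma,\lambda)/(1-\lambda)^d$ by \eqref{gauge}. Thus
$\delta(\Gamma,\lambda)$ is $\gamma$-positive, and so is
$\delta(\Omega,\lambda)=(1+\lambda)\delta(\Gamma,\lambda)$.
\end{proof}

\section{Examples}
The first example turns Theorem \ref{main}(a) into a condition on forbidden
subgraphs.

\begin{Example}
Let $G$ be the line graph of a graph $H$, so that $\Qc_G$ is the matching
polytope of $H$. By \cite{PE}, its facets are given by nonnegativity, by some
of the degree inequalities, and by all inequalities $x(E(H[S]))\le(\#S-1)/2$
with $H[S]$ $2$-connected and factor-critical. (A graph is factor-critical if
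the deletion of any vertex leaves a graph with a perfect matching.) Hence, if
$G_j$ is the line graph of $H_j$, then $\Omega$ is reflexive if and only if
neither $H_1$ nor $H_2$ has a $2$-connected factor-critical induced subgraph
with at least seven vertices. This accounts for the different behavior of the
cycles of lengths $5$ and $7$ found in \cite[Section 4]{HT}.
\end{Example}

The next family gives many reflexive polytopes which are not very ample and
still have $\gamma$-positive $\delta$-polynomials. For complements of bipartite
graphs, compare \cite{OTbip}.

\begin{Example}
Let $G$ have no stable set of size three. By linear programming duality,
$\chi^*_G(x)$ is the maximum of $\langle y,x\rangle$ over the $y\in[0,1]^d$
with $y_i+y_j\le1$ on the edges of $\overline G$. This polytope has
half-integral vertices (\cite{NT}), so $2\chi_G^*$ is integer-valued on
$\ZZ^d_{\ge0}$. Thus $\Omega$ is reflexive for any two such graphs $G_1,G_2$.

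Call $F\subset[d]$ \emph{tight} in $G$ if $\chi^*_G(\rho(F))=\#F/2$, that is,
if $\overline G[F]$ has a fractional perfect matching. Let $\mu_j$ be the
number of pairs $(F_1,F_2)$ of disjoint sets with $F_i$ tight in $G_i$ and
$\#F_1+\#F_2=j$. We claim that
\begin{equation}\label{alpha2}
\delta(\Omega,\lambda)
=\sum_{k\ge0}(\mu_{2k}+2\mu_{2k-1})\,\lambda^k(1+\lambda)^{d+1-2k}.
\end{equation}

For $J\subset[d]$, put $h_J=(1-\lambda)^{\#J}Z_{G[J]}$,
$f=\delta(\Qc_{G[J]}^\pm,\lambda)$ and $\bar f=\lambda^{\#J+1}f(\lambda^{-1})$.
By \eqref{gauge} and half-integrality,
\[
h_J=\frac{f-\bar f}{1-\lambda}
+\lambda^{-1/2}\,\frac{\bar f-\lambda f}{1-\lambda}.
\]
So $h_J$ is a polynomial in $\lambda^{1/2}$ whose coefficients are symmetric
about the exponent $\#J/2$. Consequently the following analogue of Stanley's
local $h$-polynomial is symmetric about $\#F/2$:
\[
\ell_F=\sum_{J\subset F}(-1-\lambda)^{\#F-\#J}h_J
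=\sum_{x\in\ZZ^F}\lambda^{\chi^*_G(|x|)}(1-\lambda)^{\#\supp x}
(-2\lambda)^{\#F-\#\supp x}.
\]
Since $\chi_G^*(|x|)\ge|x|(F)/2$, no exponent below $\#F/2$ occurs in the last
sum. The exponent $\#F/2$ occurs only if $F$ is tight and $|x|=\rho(F)$. Hence
$\ell_F=2^{\#F}\lambda^{\#F/2}$ if $F$ is tight, and $\ell_F=0$ otherwise.
Substituting $h_J=\sum_{F\subset J}(1+\lambda)^{\#J-\#F}\ell_F$ into
\eqref{average} gives
\[
(1-\lambda)^d\sum_{x\in\ZZ^d}\lambda^{s(x)}
=\sum_j\mu_j\lambda^{j/2}(1+\lambda)^{d-j}.
\]
Now \eqref{alpha2} follows from \eqref{half}.

If $G_1=G_2$ is the cycle of length $5$, then
$(\mu_0,\dots,\mu_5)=(1,0,10,0,20,2)$. Formula \eqref{alpha2} gives the
coefficients $1,16,75,124,75,16,1$, in agreement with
\cite[Example 4.1]{HT}.
\end{Example}

The last example illustrates Theorem \ref{gamma}.

\begin{Example}
Let $G$ be obtained from a triangle on $\{1,2,3\}$ by adding, for each edge, a
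new vertex adjacent to its two ends. This graph is chordal, but it is neither a
comparability graph nor the complement of a bipartite graph. Summing out the
new vertices gives
\[
L_G(n)=\sum\ \prod_{i=1}^3\bigl((2m+1)+2|z_i|\bigr),
\]
where the sum is over $z\in\ZZ^3$ with $m=n-|z_1|-|z_2|-|z_3|\ge0$. Expanding
the product, one finds
\[
\delta(\Qc_G^\pm,\lambda)=(1+\lambda)^6+32\lambda(1+\lambda)^4
+96\lambda^2(1+\lambda)^2+64\lambda^3 .
\]
\end{Example}

\end{document}
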